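\documentclass{article}

\usepackage[numbers]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\wt}{w_i^{(t)}}
\newcommand{\pt}{p_i^{(t)}}
\newcommand{\bt}{b_i^{(t)}}
\newcommand{\qt}{q^{(t)}}
\newcommand{\rt}{r^{(t)}}
\newcommand{\avg}{\bar p^{(t)}}
\newcommand{\mT}{m_i^{(T)}}
\newcommand{\MT}{M^{(T)}}
\newcommand{\Ad}{\mathcal{A}_d}

\begin{document}

\title{A Short Proof of the Lower Bound for\\ Online Prediction with Selfish Experts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit binary prediction with experts who report so as to maximize their weight. Roughgarden and Schrijvers proved that, under absolute loss, weighted majority with a strictly proper update rule cannot match the factor of $2$ that is achievable with honest experts. We prove this theorem in half a page. One instance, in which the outcome never changes, handles every scoring rule, every tie-breaking rule and every nonincreasing sequence of learning rates. The same instance shows that their upper bound of $2+\sqrt2$ for the spherical rule is tight. A second short argument gives their lower bounds for non-incentive-compatible and randomized algorithms, without the conditions they place on the experts' best responses.
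\end{abstract}

\section{Introduction}
\label{s:intro}

A website that combines election forecasts will want to give more weight to forecasters with a good record. Once these weights are published, the forecasters have a reason to say whatever improves their weight. The website can keep them truthful by updating weights with a strictly proper scoring rule. But such a rule has to make ``fifty-fifty'' a better answer than a guess for a forecaster who knows nothing, while absolute loss rates the two equally. The weights can therefore favor a cautious forecaster over a more accurate one.

Roughgarden and Schrijvers~\cite{RS17} studied this conflict in the following variant of prediction with expert advice~\cite{LW94,FS97}. In each step $t=1,\dots,T$:
\begin{enumerate}
\item Expert $i$ holds a belief $\bt\in[0,1]$ and makes a report $\pt\in[0,1]$ that maximizes her expected next weight.
\item The algorithm sees the reports and selects the probability $\qt$ with which it predicts $1$.
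\item The realization $\rt\in\{0,1\}$ is revealed and the weights are updated.
\end{enumerate}
With honest experts, the deterministic weighted majority (WM) algorithm asymptotically loses at most twice as much as the best expert. The main theorem of~\cite{RS17} is that every strictly proper update rule forfeits this guarantee. The next example contains the whole idea of our proof.

\begin{example}
\label{ex:brier}
Suppose that weights start at $1$ and are multiplied by $1-\eta(\pt-\rt)^2$, so that experts report truthfully. Let $T$ be a multiple of $5$ and let every realization be $1$. Five experts form a crowd. At each step a heaviest member of the crowd says $0$, and the other four say $\frac12$. The product of their weights is multiplied by $(1-\eta)(1-\eta/4)^4\ge(1-\eta)^2$ per step, so the member who says $0$ always has weight above $(1-\eta)^{2T/5}$.

A sixth expert says $0$ for $2T/5$ steps and $1$ from then on. Her weight stops at $(1-\eta)^{2T/5}$, so she is outvoted whenever she is right. WM loses $T$, while she loses only $2T/5$.
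\end{example}

\subsection{Our Results}

Our main contribution is a short proof of the lower bound for deterministic incentive-compatible (IC) algorithms \cite[Theorem~17]{RS17}.\footnote{Statement numbers refer to the arXiv version of~\cite{RS17}.} We show that Example~\ref{ex:brier} works for every strictly proper scoring rule once the crowd is large enough (Theorem~\ref{thm:main}). Only one outcome ever occurs, so it does not matter whether the rule is symmetric. No vote is ever tied, so the tie-breaking rule does not matter either. For the spherical rule, the proof raises the lower bound from $2.2$ to $2+\sqrt2$, which closes a gap left open in~\cite{RS17}.

We then treat the two companion results. The lower bound for non-IC algorithms \cite[Theorem~27]{RS17} assumes that the map from beliefs to reports is either continuous or not strictly increasing. We prove it for every such map (Theorem~\ref{thm:nonic}), and deduce the lower bound for randomized algorithms \cite[Corollary~31]{RS17}. The crowd in Theorem~\ref{thm:main} has a size that depends on the scoring rule, though not on $T$. Theorem~\ref{thm:nonic}, which includes the IC case, needs only three experts.

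\subsection{Related Work}

The closest work is~\cite{RS17}, which contains the only earlier proof of these results that we know. It divides scoring rules into symmetric, semi-symmetric and asymmetric ones (Lemmas~20, 23 and~25 there). The first two cases use an induction showing that two opposed experts err alternately. The third uses a different instance and divides into further subcases. The non-IC bound then revisits these constructions.

Several ideas used here are due to that paper. One is the observation that a report of $\frac12$ is penalized too lightly. Section~\ref{s:nonic} also borrows its three-expert instance, its composition of the update rule with the best response, and its device of choosing between two indistinguishable beliefs after the prediction is known. What is new is the crowd instance of Section~\ref{s:ic}, and an analysis in Section~\ref{s:nonic} that does not need to know which realizations occur.

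For honest experts, Gravin, Peres and Sivan~\cite{GPS17} prove tight lower bounds for multiplicative weights with two-stage adversaries. They handle a decreasing learning rate by comparing it with its value at the change of stage, as we do in Lemma~\ref{lem:gap}. Bernoulli's inequality, our main estimate, is familiar from the classical upper bounds~\cite{LW94,FS97}.

Later work on strategic experts changes the model. Freeman et al.~\cite{FPPV20} let experts maximize their normalized weight, and Frongillo et al.~\cite{FGTW21} and Komiyama et al.~\cite{KMM25} let them look further ahead. These papers give no-regret algorithms for proper losses such as the quadratic loss, where the conflict above does not arise.

\subsection{Organization}

Section~\ref{s:model} recalls the model and Section~\ref{s:ic} proves the main theorem. Sections~\ref{s:nonic} and~\ref{s:rand} cover non-IC and randomized algorithms. The main theorem does not depend on them.

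\section{Preliminaries and Model}
\label{s:model}

\subsection{Weights and Regret}

There are $n$ experts, each with initial weight $1$. Given a rule $f:[0,1]\times\{0,1\}\to[0,1]$, a constant $a>0$ and learning rates $1>\eta_1\ge\eta_2\ge\dots>0$, the weights evolve by
\begin{equation}
\label{eq:update}
w_i^{(t+1)}=a\Bigl(1+\eta_t\bigl(f(\pt,\rt)-1\bigr)\Bigr)\wt .
\end{equation}
The rates may depend on $n$, on $T$, and on past reports and realizations. Write $\avg=\sum_i\wt\pt/\sum_i\wt$ for the weighted average report. A \emph{WM algorithm} predicts $\qt=0$ if $\avg<\frac12$ and $\qt=1$ if $\avg>\frac12$, and breaks ties in any deterministic way. A factor common to all weights does not affect $\avg$, so we take $a=1$.

The loss of the algorithm is $\MT=\sum_t|\qt-\rt|$. The loss of expert $i$ is measured on her beliefs: $\mT=\sum_t|\bt-\rt|$.

\begin{definition}[$\alpha$-regret]
An algorithm is a \emph{no $\alpha$-regret algorithm} if, for each fixed $n$, the worst-case value of $\MT-\alpha\min_i\mT$ over instances of length $T$ is at most $o(T)$.
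\end{definition}

Our instances refer to the current weights and to $\qt$. These can be computed in advance by simulating the algorithm, so an oblivious adversary suffices.

\subsection{Proper Scoring Rules}

An expert with belief $b$ maximizes her expected next weight by choosing a report $p$ that maximizes $bf(p,1)+(1-b)f(p,0)$. The rule $f$ is \emph{proper} if $p=b$ is always a maximizer, and \emph{strictly proper} if it is always the only one~\cite{GR07}. Under a strictly proper rule, reports equal beliefs.

\begin{definition}[Deterministic IC algorithms, \cite{RS17}]
The class $\Ad$ consists of the WM algorithms whose rates are below $\frac12$ and whose rule $f$ is strictly proper, normalized to have minimum $0$ and maximum $1$.
\end{definition}

\section{The Lower Bound for IC Algorithms}
\label{s:ic}

The bound depends on a single parameter. It is the penalty for reporting $\frac12$, as a fraction of the penalty for being completely wrong, under the outcome for which this fraction is smaller:
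\begin{equation}
\label{eq:sigma}
\sigma=\min_{r\in\{0,1\}}\ \frac{f(r,r)-f(\frac12,r)}{f(r,r)-f(1-r,r)} .
\end{equation}
By strict properness at belief $r$, the numerator and denominator are both positive.

\begin{theorem}
\label{thm:main}
Under absolute loss, $\Ad$ does not contain a no $2$-regret algorithm. More precisely, every $A\in\Ad$ has $\sigma<\frac12$, and $A$ is not a no $\alpha$-regret algorithm for any $\alpha<1/\sigma$.
\end{theorem}

\begin{proof}
By strict properness at belief $\frac12$, the sum $f(\frac12,0)+f(\frac12,1)$ exceeds both $f(0,0)+f(0,1)$ and $f(1,0)+f(1,1)$, and hence their mean. So $f(\frac12,r)>\frac12\bigl(f(0,r)+f(1,r)\bigr)$ for some $r$, which says that $\sigma<\frac12$. Renaming the outcomes if necessary, assume that $r=1$ attains the minimum in~\eqref{eq:sigma}.

\emph{The instance.} Fix an integer $k\ge2$ such that $c=\sigma+1/k$ satisfies $\alpha c<1$, and let $K=\lceil cT\rceil\le T$. Every realization is $1$, and there are $k+1$ experts.
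\begin{itemize}
\item Expert $e_0$ believes $0$ in the first $K$ steps and $1$ afterwards. Her loss is $K$.
\item The other $k$ experts form a crowd. At each step one heaviest member believes $0$, and the rest believe $\frac12$.
\end{itemize}
Reports of $\frac12$ favor neither outcome. So $A$ errs in the first $K$ steps, and also at each later step at which $e_0$ is strictly lighter than the heaviest member of the crowd. We show that she always is.

\emph{The weights.} Divide all the update factors in step $t$ by the factor for report $1$. The factors for the reports $1$, $\frac12$ and $0$ become $1$, $1-\sigma x_t$ and $1-x_t$, where
\[
x_t=\frac{f(1,1)-f(0,1)}{1/\eta_t-1+f(1,1)}\in(0,1)
\]
is nonincreasing in $t$. Let $P=\prod_{t=1}^T(1-x_t)$. The first $K$ factors of $P$ are its smallest, so after step $K$ the weight of $e_0$ is
\[
\prod_{t\le K}(1-x_t)\ \le\ P^{K/T}\ \le\ P^{c}.
\]
By Bernoulli's inequality $1-\sigma x\ge(1-x)^\sigma$, step $t$ multiplies the product of the crowd's $k$ weights by
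\[
(1-x_t)(1-\sigma x_t)^{k-1}\ \ge\ (1-x_t)^{1+\sigma k}\ =\ (1-x_t)^{ck}.
\]
So at any step $s\le T$ the heaviest member has weight at least $\prod_{t<s}(1-x_t)^c>P^c$, as required.

Thus $\MT=T$, and $\MT-\alpha\min_i\mT\ge T-\alpha\lceil cT\rceil$, which grows linearly in $T$.
\end{proof}

For a symmetric rule, meaning $f(p,1)=f(1-p,0)$, let $\gamma=f(\frac12,1)-\frac12$ be the scoring rule gap of~\cite{RS17}. Then $1/\sigma=2/(1-2\gamma)>2+4\gamma$, whereas the bound obtained there, with three experts, is $2+1/\lceil\gamma^{-1}\rceil$. For the Brier rule $1-(p-r)^2$ the lower bound rises from $2.25$ to $4$. For the spherical rule $(1-|p-r|)/\sqrt{p^2+(1-p)^2}$ we have $\sigma=1-1/\sqrt2$, which gives the following.

\begin{corollary}
WM with the spherical rule is not a no $\alpha$-regret algorithm for any $\alpha<2+\sqrt2$.
\end{corollary}

This is tight, because with a constant rate $\eta=\Theta(1/\sqrt T)$ it is a no $(2+\sqrt2)$-regret algorithm \cite[Theorem~12]{RS17}.

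\section{The Lower Bound for Non-IC Algorithms}
\label{s:nonic}

Now let $f$ be any rule, and suppose that an expert with belief $b$ reports a best response $\rho(b)$. In~\cite{RS17}, $\rho$ is called the \emph{rationality function}. We assume nothing else about it, and best responses need not be unique. The score earned with belief $b$ is
\[
h(b,r)=f(\rho(b),r).
\]
The rule $h$ is proper, since an expert with belief $b$ could have reported $\rho(b')$ instead. It need not be strictly proper.

We keep the update~\eqref{eq:update}, but require only that $h$ takes values in $[0,1]$ and that $\eta_1\le1-\kappa$ for a constant $\kappa>0$. Every fixed positive update function can be written in this form.\footnote{A proper rule satisfies $h(1-r,r)\le h(b,r)\le h(r,r)$. The upper bound is properness at belief $r$. For $r=1$ and $b>0$, the lower bound follows from $bh(b,1)+(1-b)h(b,0)\ge bh(0,1)+(1-b)h(0,0)$ and $h(b,0)\le h(0,0)$; the case $r=0$ is symmetric. So the values of a positive update function $F$ at best responses lie in an interval $[u,v]$ with $0<u<v$. Take $a=v$, $\eta_t=1-u/v$ and $f=(F-u)/(v-u)$.} We also let a WM algorithm compare $\avg$ with any threshold $\tau_t$ determined by the past, in place of $\frac12$.

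\begin{theorem}
\label{thm:nonic}
For every $f$, $\rho$ and $\kappa$ there is a $\delta>0$ with the following property. For every such WM algorithm and every $T$, some instance with three experts has
\[
\MT=T\qquad\text{and}\qquad\min_i\mT\le\bigl(\tfrac12-\delta\bigr)T+1 .
\]
In particular, none of these algorithms is a no $2$-regret algorithm.
\end{theorem}

For a general $\rho$ we do not try to keep the realization constant. Instead we use a bound on the weights that holds for all realizations.

\begin{lemma}
\label{lem:gap}
If $h$ is strictly proper, there is a $\gamma\in(0,1]$, depending only on $h$, such that the following holds. Let experts $e_0,e_1,e_2$ believe $0,1,\frac12$, respectively, in the first $K\ge1$ steps, and let $e_j$ be the lighter of $e_0$ and $e_1$ after step $K$. Then, whatever the realizations and the later beliefs, $w_j^{(t)}<w_2^{(t)}$ for $K<t\le K+\kappa\gamma K$.
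\end{lemma}

\begin{proof}
Let $s(b)=h(b,1)-h(b,0)$. Adding the two properness inequalities between beliefs $b$ and $b'$ gives $(b-b')(s(b)-s(b'))\ge0$. Hence $s(\frac12)=\theta s(0)+(1-\theta)s(1)$ for some $\theta\in[0,1]$. This says that
\[
\gamma=h(\tfrac12,r)-\theta h(0,r)-(1-\theta)h(1,r)
\]
is the same for both values of $r$. Averaging over $r$ and using strict properness at belief $\frac12$ gives $\gamma>0$.

Let $u_0,u_1,u_2\in(0,1]$ be the experts' update factors in a step $t\le K$. By the weighted AM--GM inequality,
\[
u_0^\theta u_1^{1-\theta}\ \le\ \theta u_0+(1-\theta)u_1\ =\ u_2-\gamma\eta_t\ \le\ e^{-\gamma\eta_K}u_2 .
\]
So $w_j/w_2\le e^{-\gamma\eta_KK}$ after step $K$. Each later step multiplies this ratio by at most $1/(1-\eta_K)\le e^{\eta_K/\kappa}$. Fewer than $\kappa\gamma K$ such steps leave it below $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonic}]
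The realization will always be the opposite of the prediction, so $\MT=T$. It remains to choose the beliefs.

\emph{Case 1: $\rho(0)\ge\rho(1)$.} If the algorithm would predict $0$ when all experts believe $0$, then it would also predict $0$ when all believe $1$, since the reports are then identical or strictly lower. So at every step it contradicts one of these two unanimous beliefs. Use that belief. The experts lose nothing.

\emph{Case 2: $\rho(0)<\rho(1)$ and $h$ is strictly proper.} Let $L=\lfloor\kappa\gamma T/2\rfloor$ and $K=T-L$, so that $L\le\kappa\gamma K$. Begin with the $K$ steps of Lemma~\ref{lem:gap}. In each of the last $L$ steps, $e_{1-j}$ believes $\frac12$, and the pair $(e_j,e_2)$ believes either $(0,1)$ or $(1,0)$. Since $e_j$ is lighter than $e_2$, the first choice gives a strictly larger $\avg$ than the second. So either the first gives $\avg>\tau_t$ or the second gives $\avg<\tau_t$. Make that choice. The algorithm then contradicts $e_j$, who loses nothing. Together $e_0$ and $e_1$ lose $K+L/2=T-L/2$, so $\delta=\kappa\gamma/8$ works.

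\emph{Case 3: $h$ is not strictly proper.} Write $S_b(z)=zh(b,1)+(1-z)h(b,0)$. There are $b\ne y$ with $S_b(y)=S_y(y)$. Let $b'=(b+y)/2$. By properness, the affine function $S_{b'}-S_b$ is nonpositive at $b$ and $y$ and nonnegative at their midpoint, so it vanishes. We have thus found two beliefs with identical scores. Name them so that $b<b'$. If $\rho$ is not injective, take instead any $b<b'$ with $\rho(b)=\rho(b')$; these also have identical scores. Let $d=(b'-b)/3$.

At every step $e_1$ and $e_2$ hold the beliefs $b$ and $b'$ in some order. Their weights stay equal, so the order does not affect $\avg$. Expert $e_0$ believes $1-b-d$ or $1-b-2d$, chosen so that the order does not affect the prediction either. This is possible: if $\rho(b)=\rho(b')$ the order is invisible, and otherwise $\rho$ is injective and one of the two choices avoids a tie. The realization is now determined. Give $e_1$ the belief $b$ if it is $0$, and $b'$ if it is $1$. Together $e_0$ and $e_1$ lose at most $(1-b-d)+b=1-d$ in the first event, and at most $(b+2d)+(1-b')=1-d$ in the second. So $\delta=d/2$ works.
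\end{proof}

\section{The Lower Bound for Randomized Algorithms}
\label{s:rand}

Finally, keep the weights of Section~\ref{s:nonic} and allow $\qt\in[0,1]$. Say that an algorithm \emph{follows its weights} if at each step there is a threshold $\tau_t$, determined by the past, such that $\qt\le\frac12$ when $\avg<\tau_t$ and $\qt\ge\frac12$ when $\avg>\tau_t$. With $\tau_t=\frac12$, this is the property of randomized weight-update algorithms on which the proof in~\cite{RS17} relies. It holds for randomized weighted majority, where $\qt=\avg$, and whenever $\qt$ is a nondecreasing function of $\avg$. The reduction below is the one used there.

\begin{corollary}
A randomized algorithm that follows its weights is not a no $1$-regret algorithm, whatever its update rule and rationality function.
\end{corollary}

\begin{proof}
Consider the WM algorithm with the same weights and thresholds that breaks a tie toward $1$ exactly when $\qt\ge\frac12$. Whenever it errs, $|\qt-\rt|\ge\frac12$. On the instance that Theorem~\ref{thm:nonic} gives for it, the randomized algorithm therefore loses at least $T/2$, while some expert loses at most $(\frac12-\delta)T+1$.
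\end{proof}

\begin{thebibliography}{9}

\bibitem{FPPV20}
R.~Freeman, D.~M. Pennock, C.~Podimata, and J.~Wortman Vaughan.
No-regret and incentive-compatible online learning.
In \emph{International Conference on Machine Learning}, 2020. arXiv:2002.08837.

\bibitem{FS97}
Y.~Freund and R.~E. Schapire.
A decision-theoretic generalization of on-line learning and an application to boosting.
\emph{Journal of Computer and System Sciences}, 55(1):119--139, 1997.

\bibitem{FGTW21}
R.~Frongillo, R.~Gomez, A.~Thilagar, and B.~Waggoner.
Efficient competitions and online learning with strategic forecasters.
In \emph{ACM Conference on Economics and Computation}, 2021. arXiv:2102.08358.

\bibitem{GR07}
T.~Gneiting and A.~E. Raftery.
Strictly proper scoring rules, prediction, and estimation.
\emph{Journal of the American Statistical Association}, 102(477):359--378, 2007.

\bibitem{GPS17}
N.~Gravin, Y.~Peres, and B.~Sivan.
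Tight lower bounds for multiplicative weights algorithmic families.
In \emph{International Colloquium on Automata, Languages, and Programming}, pages 48:1--48:14, 2017. arXiv:1607.02834.

\bibitem{KMM25}
J.~Komiyama, N.~A. Mehta, and A.~Mortazavi.
No-regret incentive-compatible online learning under exact truthfulness with non-myopic experts.
arXiv:2502.11483, 2025.

\bibitem{LW94}
N.~Littlestone and M.~K. Warmuth.
The weighted majority algorithm.
\emph{Information and Computation}, 108(2):212--261, 1994.

\bibitem{RS17}
T.~Roughgarden and O.~Schrijvers.
Online prediction with selfish experts.
In \emph{Advances in Neural Information Processing Systems 30}, pages 1300--1310, 2017. arXiv:1702.03615.

\end{thebibliography}

\end{document}
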